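\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\br}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Cobordisms between split links]{A short proof of the Gujral--Levine theorem on cobordisms between split links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
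Gujral and Levine proved that the Khovanov map of a cobordism between split links does not depend on how the parts of the cobordism are linked with one another. We give a short proof, over the integers and at the chain level. Like the original, it uses the Batson--Seed perturbation of the Khovanov differential. However, it needs no invariance property of the perturbed theory and no formula for any Reidemeister map. Instead we observe that the perturbed complex of morphisms between the two sides of a Reidemeister 2 or 3 move has infinite cyclic homology in degree zero.
\end{abstract}

\maketitle

\section{Introduction}

A smooth oriented cobordism $C \subset \R^3 \times [0,1]$ from a link $L_0$ to a link $L_1$ induces a map $\Kh(C) \colon \Kh(L_0;R) \to \Kh(L_1;R)$ on Khovanov homology over any commutative ring $R$ \cite{Kho00}. Up to sign, this map depends only on the isotopy class of $C$ rel boundary \cite{Jac04, BN05, Kho06}. Gujral and Levine \cite{GL22} discovered that when the two links are split, the parts of $C$ may even be pulled through one another without changing the map. The purpose of this note is to give a short proof of their theorem. We use their terminology.

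\begin{definition}
A \emph{splitting} of a link expresses it as a union $L^1 \cup \dots \cup L^k$ of sublinks, possibly empty, that lie in pairwise disjoint $3$-balls. Suppose that $L_0$ and $L_1$ come with splittings into $k$ parts. A cobordism $C$ between them is \emph{partition-preserving} if it is given as a disjoint union $C^1 \cup \dots \cup C^k$ with $C^i$ a cobordism from $L_0^i$ to $L_1^i$. The parts $C^i$ may be disconnected and may link each other. Two such cobordisms $C$ and $D$ are \emph{partition-homotopic} if each $C^i$, taken by itself, is isotopic rel boundary to $D^i$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{GL22}}] \label{thm:main}
Suppose that $C$ and $D$ are partition-homotopic cobordisms between links $L_0$ and $L_1$ with $k$-part splittings. Then the chain maps they induce on integral Khovanov complexes are homotopic up to sign. In particular, $\Kh(C) = \pm \Kh(D)$ over every commutative ring.
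\end{theorem}

The product formula of Gujral and Levine is a special case.

\begin{corollary} \label{cor:tensor}
Suppose that the diagrams of $L_0^i$ and $L_1^i$ lie in the interior of a disk $\Delta_i \subset \R^2$, where $\Delta_1, \dots, \Delta_k$ are disjoint. Then the chain map of any partition-preserving cobordism from $L_0$ to $L_1$ is homotopic, up to sign, to the tensor product of the chain maps of its parts.
\end{corollary}

In \cite{GL22}, the theorem is used to evaluate linked closed components of a cobordism, and thereby to show that strongly homotopy-ribbon concordances induce injections on Khovanov homology.

\subsection{The Batson--Seed perturbation}

Batson and Seed \cite{BS15} added backward saddle maps to the Khovanov differential, in such a way that changing a crossing between different components gives an isomorphic complex. The strategy of \cite{GL22} is to apply these isomorphisms to every frame of a movie, and so to compare $C$ with a cobordism whose parts are stacked one above another. We keep this strategy.

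To carry it out, Gujral and Levine build a tangle invariant with values in a homotopy category of curved complexes. They prove Reidemeister invariance by writing down the equivalences. For the third move, this takes a corrected version of Bar-Natan's map and an explicit homotopy, each to be checked on a cube of resolutions. From invariance they deduce that the curved complexes of trivial tangles have only scalar endomorphisms in degree zero, and from that, that their equivalences commute with crossing changes. Theirs is the only earlier proof of Theorem \ref{thm:main} that we know.

\subsection{Perturbing the complex of morphisms}

We replace these steps by the computation of one group. Let $T$ and $T'$ be the two sides of a Reidemeister 2 or 3 move. The morphisms between their Khovanov complexes form a complex of abelian groups whose homology lies in a single homological grading. The Batson--Seed perturbation therefore cannot change that homology. Its degree-zero part remains $\Z$, generated by the usual Reidemeister map plus lower-order terms. Crossing changes induce isomorphisms between these groups, and an isomorphism of infinite cyclic groups matches their generators up to sign. We never need to know the lower-order terms, nor that the perturbed maps are homotopy equivalences.

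The rigidity of the unperturbed complex of a braid comes from the functoriality proofs of Khovanov \cite{Kho06} and Bar-Natan \cite[Section 8]{BN05}. The idea of using such rigidity to lift maps to a curved deformation is also known. It is used to prove invariance of deformed link homologies by Gorsky--Hogancamp \cite{GH22} and Cautis--Lauda--Sussan \cite{CLS20} and, closest to our setting, by Sano \cite[Theorem 4]{San26}, who lifts Bar-Natan's equivalences in this way. What we add is that the integral homology of the perturbed morphism complex yields the lifts and their compatibility with crossing changes at once, so that Theorem \ref{thm:main} follows without constructing a deformed link invariant. The only results we quote are Bar-Natan's basic theorems on ordinary Khovanov complexes.

\subsection*{Organization}

Section \ref{sec:prelim} states those theorems and proves an algebraic lemma. Section \ref{sec:BS} defines the perturbation and the crossing change map. Section \ref{sec:reid} contains the computation just described, and Section \ref{sec:separate} proves Theorem \ref{thm:main} and Corollary \ref{cor:tensor}.

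\section{Preliminaries} \label{sec:prelim}

\subsection{Tangle complexes and cobordism maps}

We work over $\Z$ in the dotted cobordism category of \cite[Section 11.2]{BN05}. Let $B$ be a set of $2n$ points on the boundary of a disk. The objects of $\Cob(B)$ are formal direct sums of crossingless tangles with endpoints $B$. The morphisms are matrices of integer combinations of dotted cobordisms, subject to four relations: a sphere is $0$; a sphere with one dot is $1$; a component with two dots is $0$; and a neck is the sum of the two ways of cutting it and dotting one side. We write $X_p$ for an identity cobordism with a dot over the point $p$.

The \emph{degree} of a cobordism $\Sigma$ with $m$ dots is $\chi(\Sigma) - n - 2m$. It is additive under composition and planar gluing, and a saddle has degree $-1$. We put no degree shifts on objects. Let $1_n$ be the trivial $n$-strand braid. By neck-cutting, $\End(1_n)$ is spanned by dotted identity cobordisms. The identity has infinite order, as one sees by closing the braid and applying Khovanov's TQFT. Hence
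\begin{equation} \label{eq:end}
\text{the degree-$0$ part of $\End(1_n)$ is infinite cyclic, generated by $\id$.}
\end{equation}

An oriented tangle diagram $T$ has a Khovanov complex $(\br{T}, d)$ over $\Cob(B)$. The words \emph{grading}, \emph{even} and \emph{odd} will always refer to the homological grading. For a single crossing, $\br{T} = T_0 \oplus T_1$ is the sum of the two resolutions, with the oriented resolution in grading $0$ and the other in grading $\pm 1$. The differential is the saddle $S \colon T_0 \to T_1$, and we write $S^* \colon T_1 \to T_0$ for the reverse saddle. In general, $\br{T}$ is the planar tensor product of the complexes of the crossings of $T$ \cite[Theorem 2]{BN05}. We use the Koszul sign rule, both for tensor products of maps and for reordering factors. Note that this rule involves only parities.

Each crossing $c$ thus gives endomorphisms $S_c$ and $S_c^*$ of $\br{T}$, of gradings $+1$ and $-1$, and $d = \sum_c S_c$. Operators belonging to different crossings anticommute, and
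\begin{equation} \label{eq:saddles}
S_c^2 = (S_c^*)^2 = 0, \qquad S_c S_c^* + S_c^* S_c = X_p + X_q,
\end{equation}
where $p$ and $q$ are the two ends of either strand in a small disk around $c$. Indeed, a saddle followed by its reverse consists of two sheets joined by a neck, and $p$ and $q$ lie on different sheets.

A generic cobordism is presented by a \emph{movie}. This is a sequence of link diagrams related by planar isotopies, which we suppress, and by \emph{elementary moves}: Reidemeister moves, births, deaths and saddles. Each elementary move replaces a tangle $T$ in a small disk by a tangle $T'$. We need two facts.

\begin{itemize}
\item[(F1)] Each elementary move has a grading-preserving chain map $f \colon \br{T} \to \br{T'}$. For a Reidemeister move, $f$ is a homotopy equivalence. For moves 2 and 3, both $f$ and its homotopy inverse have degree $0$ \cite[Theorems 1 and 3]{BN05}. (The degree shifts in \cite{BN05} depend only on the grading and the writhe, so they cancel for these two moves.)

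\item[(F2)] For a movie $M$, let $\br{M}$ be the composite of the maps $f \otimes \id$ of its moves. If $M$ and $M'$ present cobordisms that are isotopic rel boundary in $\R^3 \times [0,1]$, then $\br{M}$ is homotopic to $\pm \br{M'}$ \cite[Theorem 4]{BN05}.
\end{itemize}

We write $\br{C}$ for the map of a movie of $C$, and $\simeq$ for chain homotopy. Applying Khovanov's TQFT over $R$ to $\br{C}$ gives the usual chain map, which induces $\Kh(C)$.

\subsection{Homological algebra}

The following lemma is a standard instance of a collapsing spectral sequence. We include a direct proof.

\begin{lemma} \label{lem:collapse}
Let $A = \bigoplus_i A^i$ be a graded abelian group with finitely many nonzero $A^i$, and let $\partial = \partial_+ + \partial_-$ satisfy $\partial_\pm(A^i) \subset A^{i \pm 1}$ and $\partial^2 = 0$. Suppose that $H^i(A, \partial_+) = 0$ for all $i \neq 0$. Then every $\partial_+$-cycle $a \in A^0$ extends to a $\partial$-cycle
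\[
\hat a = a + a_{-2} + a_{-4} + \cdots, \qquad a_i \in A^i,
\]
and $[a] \mapsto [\hat a]$ is a well-defined isomorphism $H^0(A, \partial_+) \to H(A, \partial)$. If the $A^i$ are further graded by a degree for which $\partial$ is homogeneous, then this isomorphism preserves degree, and $\hat a$ can be chosen homogeneous when $a$ is.
\end{lemma}

\begin{proof}
Suppose first that $\partial_+$ is acyclic. The top-graded term of a $\partial$-cycle $x$ is a $\partial_+$-cycle, so it equals some $\partial_+ y$, and $x - \partial y$ has lower top grading than $x$. Repeating this step shows that $\partial$ is acyclic.

In general, let $A' = \bigoplus_{i<0} A^i \oplus \ker(\partial_+|_{A^0})$, and consider the inclusion and the projection
\[
A \longleftarrow A' \longrightarrow H^0(A, \partial_+).
\]
Both commute with $\partial_+$ and $\partial_-$, which act as zero on the right-hand group, and both are isomorphisms on $\partial_+$-homology. By the first paragraph, applied to the cokernel of the inclusion and the kernel of the projection, both are isomorphisms on $\partial$-homology.

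In particular, some $\partial$-cycle in $A'$ projects to $[a]$. Its even part is again a cycle, and has grading-$0$ term $a + \partial_+ b$ for some $b \in A^{-1}$. Subtracting $\partial b$ gives $\hat a$. Every choice of $\hat a$ lies in $A'$ and projects to $[a]$, so $[a] \mapsto [\hat a]$ is the isomorphism given by the two arrows. All of these steps respect degree.
\end{proof}

We call a $\partial$-cycle of the form $a + a_{-2} + a_{-4} + \cdots$ a \emph{lift} of $a$, whether or not the homological hypothesis of the lemma holds.

\section{The Batson--Seed differential with two colors} \label{sec:BS}

The two lemmas of this section are due to Batson and Seed for links \cite[Section 2]{BS15} and to Gujral and Levine for tangles \cite[Sections 3 and 6]{GL22}. We need only the case of weights $0$ and $1$, which we prove here.

\subsection{The differential}

A \emph{colored diagram} is an oriented tangle diagram with a checkerboard shading, in which every component is colored red or blue. A crossing is \emph{mixed} if its two strands have different colors.

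The crossings cut the diagram into \emph{edges}. Give a direction of travel along an edge the sign $+1$ if the shaded region is on the left, and $-1$ otherwise. For $p \in B$, let $s(p)$ be the sign of the direction that leaves the disk at $p$. For each of the four ends $p$ at a crossing, let $s(p)$ be the sign of the direction that leaves the crossing. These four signs alternate. So the two ends of a strand have a common sign, and the two strands have opposite signs.

Let $\epsilon(c)$ be the sum of the signs of the red strands at $c$. It is $\pm 1$ if $c$ is mixed and $0$ otherwise, and it does not depend on which strand is on top. Define
\[
\delta_T = d + \sum_c \epsilon(c)\, S_c^*.
\]
This is an odd endomorphism of $\br{T}$ of degree $-1$. It equals $d$ if $T$ has no mixed crossings.

\begin{lemma} \label{lem:square}
We have $\delta_T^2 = \sum_p s(p) X_p$, where $p$ runs over the red points of $B$.
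\end{lemma}

\begin{proof}
Terms involving two different crossings cancel. Applying \eqref{eq:saddles} to each red strand at each crossing gives
\[
\delta_T^2 = \sum_c \epsilon(c) (S_c S_c^* + S_c^* S_c) = \sum_c \ \sum_{\text{red ends $p$ at $c$}} s(p) X_p.
\]
Subtract the sum in the statement. In the difference, each end of each red edge appears once, with the sign of the direction pointing into the edge. The two ends of an edge have opposite signs and the same operator $X_p$, so the difference is zero.
\end{proof}

Let $T$ and $T'$ be colored diagrams that agree near the boundary of the disk, including in their colors and shadings. Let $\HH(T,T') = \bigoplus_i \HH^i$ be the group of all morphisms $\br{T} \to \br{T'}$ in $\Cob(B)$, where $\HH^i$ consists of those that raise the grading by $i$. For $\psi \in \HH^i$, set
\[
\partial \psi = \delta_{T'} \psi - (-1)^i \psi\, \delta_T.
\]
A dot at a point of $B$ commutes with every cobordism, so Lemma \ref{lem:square} gives
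\[
\partial^2 \psi = \delta_{T'}^2 \psi - \psi\, \delta_T^2 = 0.
\]
We have $\partial = \partial_+ + \partial_-$, where $\partial_-$ lowers the grading by one and $\partial_+ \psi = d\psi - (-1)^i \psi d$ is the usual differential on morphisms between Khovanov complexes. The operator $\partial$ has degree $-1$ and obeys the Leibniz rule for composition. If $T$ and $T'$ are completed to larger colored diagrams in the same way, the Koszul rule gives
\begin{equation} \label{eq:extend}
\partial(\psi \otimes \id) = (\partial \psi) \otimes \id.
\end{equation}

\subsection{The crossing change map}

\begin{lemma} \label{lem:change}
Let $\tilde T$ be obtained from a colored diagram $T$ by changing some mixed crossings. There is an even isomorphism $\Phi_T \colon \br{T} \to \br{\tilde T}$ in $\Cob(B)$, of degree $0$, with $\Phi_T \delta_T = \delta_{\tilde T} \Phi_T$. It is a tensor product of one map for each crossing $c$. That map is the identity if $c$ is unchanged, and otherwise depends only on $\epsilon(c)$.
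\end{lemma}

\begin{proof}
Consider a single changed crossing, and put $\epsilon = \epsilon(c) = \pm 1$. The diagrams $T$ and $\tilde T$ have the same two resolutions, with the same parities, since the oriented resolution is the even one for both. On $T_0 \oplus T_1$ we have
\[
\delta_T = S + \epsilon S^*, \qquad \delta_{\tilde T} = \epsilon S + S^*.
\]
These are intertwined by the map that is $\id$ on $T_0$ and $\epsilon \cdot \id$ on $T_1$. For a general diagram, take the tensor product of these even maps with the identity maps of the remaining crossings.
\end{proof}

\section{Lifting the Reidemeister maps} \label{sec:reid}

In this section, $T$ and $T'$ are the small tangles before and after an elementary move, compatibly colored and shaded, and $f$ is the map from (F1).

\begin{proposition} \label{prop:cyclic}
For a Reidemeister 2 or 3 move, $f$ has a lift $\hat f$ of degree $0$. The degree-$0$ part of $H(\HH(T,T'), \partial)$ is infinite cyclic, generated by $[\hat f]$.
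\end{proposition}

\begin{proof}
We compute the homology of $\partial_+$, for which colors and shadings play no role. Apart from its orientation, $T$ is a braid diagram on $n = 2$ or $3$ strands. Let $\bar T$ be the inverse braid, oriented so that it can be stacked with $T$. Both $T \bar T$ and $\bar T T$ reduce to $1_n$ by Reidemeister 2 moves. By (F1), stacking with $\br{T}$ and stacking with $\br{\bar T}$ are therefore inverse equivalences of the homotopy category of bounded complexes over $\Cob(B)$. Stacking with $\br{T}$, and then composing with the homotopy equivalence $f$, gives isomorphisms
\[
\End(1_n) = H^*(\HH(1_n,1_n), \partial_+) \cong H^*(\HH(T,T), \partial_+) \cong H^*(\HH(T,T'), \partial_+).
\]
They preserve grading and degree, and they send $\id$ to $[f]$. So the last group lies in grading $0$, and by \eqref{eq:end} its degree-$0$ part is infinite cyclic, generated by $[f]$. Now apply Lemma \ref{lem:collapse}.
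\end{proof}

\begin{corollary} \label{cor:commute}
Let $T \to T'$ and $\tilde T \to \tilde T'$ be elementary moves that differ only by changes of mixed crossings, and let $f$ and $g$ be their maps. Then $f$ and $g$ have lifts $\hat f$ and $\hat g$ such that
\[
\Phi_{T'}\, \hat f\, \Phi_T^{-1} = \pm \hat g + \partial h \qquad \text{for some } h \in \HH(\tilde T, \tilde T').
\]
\end{corollary}

\begin{proof}
The disk of a birth, death, saddle or Reidemeister 1 move contains no mixed crossing. In these cases the two moves coincide, $\delta = d$ and $\Phi = \id$, so we take $\hat f = \hat g = f$ and $h = 0$.

For a Reidemeister 2 or 3 move, take the lifts from Proposition \ref{prop:cyclic}. By Lemma \ref{lem:change}, the map $\psi \mapsto \Phi_{T'} \psi\, \Phi_T^{-1}$ is an isomorphism $\HH(T,T') \to \HH(\tilde T, \tilde T')$ that commutes with $\partial$ and preserves degree. On homology in degree $0$, it takes the generator $[\hat f]$ to one of the two generators $\pm [\hat g]$.
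\end{proof}

\section{Separating the parts of a cobordism} \label{sec:separate}

A \emph{colored movie} is a movie of a cobordism whose components are colored red or blue. We shade each frame so that the unbounded region is unshaded. An elementary move then leaves the shading outside its disk unchanged.

\begin{proposition} \label{prop:movies}
Let $M$ and $\tilde M$ be colored movies that differ, move by move, only by changes of mixed crossings. If the first and last frames have no mixed crossings, then $\br{M} \simeq \pm \br{\tilde M}$.
\end{proposition}

\begin{proof}
Let $K_0, \dots, K_r$ be the frames of $M$, and let $\Phi_j$ be the crossing change map from $K_j$ to the corresponding frame of $\tilde M$. For the $j$th move, take $\hat f$ and $\hat g$ from Corollary \ref{cor:commute}, and put $F_j = \hat f \otimes \id$ and $G_j = \hat g \otimes \id$. By \eqref{eq:extend}, these are $\partial$-cycles. The maps $\Phi_{j-1}$ and $\Phi_j$ have the same factors at all crossings outside the disk of the move, so
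\[
\Phi_j F_j \Phi_{j-1}^{-1} = (\Phi_{T'}\, \hat f\, \Phi_T^{-1}) \otimes \id = \pm G_j + \partial(h \otimes \id).
\]
Compose these identities for $j = 1, \dots, r$. By the Leibniz rule, a composite of a cycle and a boundary is a boundary. Hence, for some $\eta$,
\begin{equation} \label{eq:composite}
\Phi_r\, (F_r \cdots F_1)\, \Phi_0^{-1} = \pm\, G_r \cdots G_1 + \partial \eta.
\end{equation}

Since $K_0$ and $K_r$ have no mixed crossings, $\Phi_0$ and $\Phi_r$ are identity maps, and $\partial = \partial_+$ on $\HH(K_0,K_r)$. No $F_j$ or $G_j$ has a term of positive grading, so the grading-$0$ terms of the two composites are $\br{M}$ and $\br{\tilde M}$. The grading-$0$ part of \eqref{eq:composite} thus reads
\[
\br{M} = \pm \br{\tilde M} + d\, \eta_{-1} + \eta_{-1}\, d,
\]
where $\eta_{-1}$ is the term of $\eta$ of grading $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
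Diagrams are obtained by projecting along the $z$-axis of $\R^3$. An ambient isotopy carries the balls of the splitting of $L_0$ to balls with disjoint projections, and likewise for $L_1$. Attach the traces of these isotopies to the ends of both $C$ and $D$. This preserves the hypothesis, and it composes $\br{C}$ and $\br{D}$ with the same homotopy equivalences. We may therefore assume that different parts do not cross in the diagrams of $L_0$ and $L_1$. After small isotopies rel boundary, we may also assume that $C$ and $D$ are presented by movies.

Fix isotopies from $C^i$ to $D^i$, and choose $N$ so large that they all take place in the slab $|z| < N/2$. For $0 \le j \le k$, form $C_j$ from $C$ by translating $C^i$ a distance $iN$ in the $z$-direction, for every $i \le j$. Define $D_j$ in the same way. These surfaces are embedded, because each translated part has a slab to itself.

All the $C_j$ have the same projection to $\R^2 \times [0,1]$. The movies of $C_{j-1}$ and $C_j$ thus differ only at crossings between the $j$th part and the other parts, and their first and last frames have no such crossings. Color the $j$th part red and the others blue. Proposition \ref{prop:movies} gives $\br{C_{j-1}} \simeq \pm \br{C_j}$. Therefore $\br{C} \simeq \pm \br{C_k}$, and similarly $\br{D} \simeq \pm \br{D_k}$.

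Finally, the translated isotopies from $C^i$ to $D^i$ take place in disjoint slabs, so together they form an isotopy rel boundary from $C_k$ to $D_k$. By (F2), $\br{C_k} \simeq \pm \br{D_k}$. Hence $\br{C} \simeq \pm \br{D}$, and applying the TQFT over $\Z$ or over $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
Let $C$ be the cobordism. For each $i$, there is an isotopy of the plane that fixes the diagrams of $L_0^i$ and $L_1^i$ and carries $C^i$ to a surface $D^i \subset \Delta_i \times \R \times [0,1]$. The union $D$ of these surfaces is partition-homotopic to $C$. Its movie consists of movies for the $D^i$ in disjoint disks, so $\br{D} = \bigotimes_i \br{D^i}$. The result follows from Theorem \ref{thm:main} and (F2).
\end{proof}

\begin{remark}
The applications in \cite{GL22} also involve dotted cobordisms, for which (F2) is well known to remain true. Placing a dot is one more elementary move whose disk contains no crossings. It falls under the first case in the proof of Corollary \ref{cor:commute}, so the proofs above apply to dotted cobordisms without change.
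\end{remark}

\end{document}
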